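# Recoil sum rules for SIDIS fracture functions and their extraction without external fragmentation input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double hadron production in polarized SIDIS (DSIDIS) involves all 16 leading twist fracture functions, but only in products with fragmentation functions that must be taken from elsewhere. Assuming leading power TMD factorization, we derive a sum rule that removes this limitation. The transverse momentum collected below a rapidity cut equals the impact parameter derivative of the TMD distribution whose Collins–Soper scale is set by the cut. The relation has no correction at any order in $\alpha_s$ and holds at non-perturbative distances. We then show that, under explicit non-degeneracy conditions, measurements at a single $Q$ determine all 16 fracture functions flavour by flavour, together with the fragmentation functions and the Collins–Soper kernel. The chiral-even functions are fixed completely. The chiral-odd ones are fixed up to one constant per flavour, which these data cannot remove. Consequences for the long range azimuthal correlation and the beam spin asymmetry are given.

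## 1. Introduction

A picture of the nucleon in momentum space should include what happens to the remnant once a quark has been removed. This information is carried by the fracture functions [1], which describe hadrons in the target fragmentation region (TFR). Anselmino, Barone and Kotzinian classified their spin and transverse momentum dependence [2]. They showed that all 16 leading twist functions enter the lowest order cross-section when a second hadron is detected in the current fragmentation region (CFR) [3, 4].

The beam spin asymmetry they predicted [5] has been observed [6] and studied in a diffractive approach [7]. The evolution of TMD fracture functions has been examined at one loop [8], and single hadron production in the TFR has been extended to twist three and to one loop [9].

To our knowledge, every treatment of DSIDIS takes the fragmentation functions as input. In impact parameter space one can multiply the fracture functions by an arbitrary function of $b$, and divide the fragmentation functions by it, without changing the factorized cross-section. Flavours are summed over, and the evolution to another $Q$ needs a further non-perturbative function, the Collins–Soper (CS) kernel. We show that DSIDIS itself supplies the missing information. The new results are the recoil sum rule (14), the measurement (24) of the CS kernel at one $Q$, and the inversion of Section 5.

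In the parton model the sum rule is simply momentum conservation, as in the relations of Ref. [10]. The closest work is that of Liu and Zhu [11]. They express integer $k_\perp$-moments of TMD distributions and fragmentation functions separately through energy correlators, up to perturbative corrections. Collins and Rogers [12] pointed out that sum rules for fragmentation and fracture functions can fail in QCD, because conserved quantities escape through the central rapidity region. We find that flavour does escape, as known since Farrar and Rosner [13], while on average transverse momentum does not. Using charge as a flavour tag is also an established idea [13, 14].

We consider

$$
l(\ell,\lambda)+N(P,S)\to l(\ell')+h_1(P_1)+h_2(P_2)+X \tag{1}
$$

in the notation of Refs. [3, 4]. The nucleon moves along $-z$ and the hadrons are unpolarized. The hadron $h_1$ is in the CFR with momentum fraction $z_1$, and $\zeta_2=P_2^-/P^-$. With $\mathbf k$ the quark transverse momentum and $\mathbf a\times\mathbf b=\epsilon^{ij}a_ib_j$, the fracture functions are defined by

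$$
\mathcal M^{[\gamma^-]}=\hat u_1+\frac{\mathbf P_{2\perp}\times\mathbf S_\perp}{m_2}\hat u_{1T}^h+\frac{\mathbf k\times\mathbf S_\perp}{m_N}\hat u_{1T}^\perp+S_\parallel\frac{\mathbf k\times\mathbf P_{2\perp}}{m_Nm_2}\hat u_{1L}^{\perp h}, \tag{2}
$$

$$
\mathcal M^{[\gamma^-\gamma_5]}=S_\parallel\hat l_{1L}+\frac{\mathbf P_{2\perp}\cdot\mathbf S_\perp}{m_2}\hat l_{1T}^h+\frac{\mathbf k\cdot\mathbf S_\perp}{m_N}\hat l_{1T}^\perp+\frac{\mathbf k\times\mathbf P_{2\perp}}{m_Nm_2}\hat l_1^{\perp h}, \tag{3}
$$

$$
\begin{aligned}
\mathcal M^{[i\sigma^{j-}\gamma_5]}={}&S_\perp^j\hat t_{1T}+S_\parallel\frac{P_{2\perp}^j}{m_2}\hat t_{1L}^h+S_\parallel\frac{k^j}{m_N}\hat t_{1L}^\perp+\frac{(\mathbf P_{2\perp}\cdot\mathbf S_\perp)P_{2\perp}^j}{m_2^2}\hat t_{1T}^{hh}+\frac{(\mathbf k\cdot\mathbf S_\perp)k^j}{m_N^2}\hat t_{1T}^{\perp\perp}\\
&+\frac{(\mathbf k\cdot\mathbf S_\perp)P_{2\perp}^j-(\mathbf P_{2\perp}\cdot\mathbf S_\perp)k^j}{m_Nm_2}\hat t_{1T}^{\perp h}+\frac{\epsilon^{jl}P_{2\perp l}}{m_2}\hat t_1^h+\frac{\epsilon^{jl}k_l}{m_N}\hat t_1^\perp .
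\end{aligned} \tag{4}
$$

The corresponding projections of the ordinary TMD correlator are $\Phi^{[\Gamma]}$. We work with three light flavours, $a=u,d,s,\bar u,\bar d,\bar s$.

## 2. Double hadron leptoproduction in impact parameter space

We take $P$ and $P_1$ collinear, so that the photon has transverse momentum $\mathbf q_T=-\mathbf P_{1\perp}/z_1$. The transverse momentum $\mathbf P_{2\perp}$ refers to this frame. In the target hemisphere it agrees with the usual one up to power corrections. The rapidity of $h_2$ is $\eta_2=\frac12\ln(P_2^+/P_2^-)$, with its origin in the Breit frame.

Let $\mathbf p$ be the transverse momentum of $h_1$ relative to the quark. It is convenient to use four channels $A=R,L,+,-$, one for each element of the quark spin density matrix:

$$
\begin{aligned}
\mathcal M_{R,L}&=\tfrac12\big(\mathcal M^{[\gamma^-]}\pm\mathcal M^{[\gamma^-\gamma_5]}\big), &\qquad \mathcal D_{R,L}&=D_1,\\
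\mathcal M_\pm&=\mathcal M^{[i\sigma^{1-}\gamma_5]}\pm i\mathcal M^{[i\sigma^{2-}\gamma_5]}, &\qquad \mathcal D_\pm&=\pm\frac{p^1\pm ip^2}{2im_1}H_1^\perp .
\end{aligned} \tag{5}
$$

The functions $\Phi_A$ are defined in the same way. The leading twist cross-section of Ref. [4] then reads

$$
d\sigma=\sigma_0\Big[(1+\lambda D_{ll})\hat W_R+(1-\lambda D_{ll})\hat W_L+D_{nn}\big(e^{-2i\phi_\ell}\hat W_++e^{2i\phi_\ell}\hat W_-\big)\Big]. \tag{6}
$$

Here $\sigma_0$ is a known kinematic factor, $\phi_\ell$ is the lepton azimuth, $D_{ll}=y(2-y)/[1+(1-y)^2]$ and $D_{nn}=2(1-y)/[1+(1-y)^2]$. The dependence on $\lambda$ and $\phi_\ell$ separates the four $\hat W_A$. We write $W_A$ for the same quantities when only $h_1$ is detected.

As in Bessel weighting [15], we transform to impact parameter space:

$$
W(\mathbf b)=\!\int\! d^2\mathbf P_{1\perp}\,e^{i\mathbf b\cdot\mathbf q_T}W,\qquad
\mathcal M(\mathbf b)=\!\int\! d^2\mathbf k\,e^{-i\mathbf b\cdot\mathbf k}\mathcal M,\qquad
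\mathcal D(\mathbf b)=\!\int\! d^2\mathbf p\,e^{-i\mathbf b\cdot\mathbf p/z_1}\mathcal D, \tag{7}
$$

and likewise for $\hat W$ and $\Phi$. The first integral is cut off smoothly at $q_T\sim Q$. We always take $b\gg1/Q$, and all equalities are meant at leading power.

Our derivation rests on two assumptions.

**(F) Factorization.** For a fixed cut $\eta_0$ in the central region,

$$
W_A=\sum_a\mathcal H_a\,\Phi_{A,a}(\omega)\,\mathcal D_{A,a}(\bar\omega), \tag{8}
$$

$$
\hat W_A=\sum_a\mathcal H_a\,\mathcal M_{A,a}(\omega)\,\mathcal D_{A,a}(\bar\omega)\qquad(\eta_2<\eta_0), \tag{9}
$$

$$
\hat W_A=\sum_a\mathcal H_a\,\Phi_{A,a}(\omega)\,\mathcal G_{A,a}(\bar\omega)\qquad(\eta_2>\eta_0). \tag{10}
$$

The hard factor $\mathcal H_a=e_a^2[1+O(\alpha_s)]$ does not depend on $b$, and $\mathcal G$ is the dihadron TMD fragmentation function. The CS scales obey $\omega\bar\omega=Q^2$; their squares are the usual $\zeta_F$ and $\zeta_D$. All four functions satisfy the CS equation with the same kernel, for example

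$$
\frac{\partial\mathcal M}{\partial\ln\omega}=K(b)\,\mathcal M . \tag{11}
$$

The renormalization scale $\mu$ is held fixed. The same $\mathcal D$ and $\mathcal G$ describe two-jet production from the vacuum by a vector current. The remainders stay power suppressed after a $b$-derivative, and after the weighted sums over $h_2$ defined below.

Equation (8) and the universality of fragmentation are the standard TMD theorems [16]. Equation (9) is the all-order form of the formula adopted in Refs. [3, 4] for all $x_{F2}<0$, and Eq. (10) is its counterpart in the other hemisphere. Their usual basis is that a sum over final particles splits into two collinear sums and a soft one [17]. Below the cut, the target-collinear and soft terms make up $\mathcal M$, and the current-collinear term is power suppressed. We assume (F) and do not reprove it. We assume nothing about how soft radiation shares its momentum between the hemispheres.

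**(I) Flavour independence.** At the values of $b$ considered, the six $\mathcal D_{A,a}$ are linearly independent functions of $\xi=(h_1,z_1)$. Without this, fragmentation could not distinguish the flavours even if it were known.

## 3. DSIDIS cross-section integrated over the target hemisphere

By boost invariance, the cut enters the fracture and fragmentation functions through

$$
\omega_0=\sqrt2\,x_BP^-e^{\eta_0}=Qe^{\eta_0},\qquad
\bar\omega_0=\sqrt2\,\frac{P_1^+}{z_1}e^{-\eta_0}=Qe^{-\eta_0}. \tag{12}
$$

The condition $\eta_2<\eta_0$ is $\zeta_2>x_B\,(m_2^2+P_{2\perp}^2)^{1/2}/\omega_0$. For a weight $c$ depending on $h_2$ we define

$$
\langle c\,\mathcal M\rangle_<=\sum_{h_2}\int_{\eta_2<\eta_0}d\zeta_2\,d^2\mathbf P_{2\perp}\;c\,\mathcal M , \tag{13}
$$

where the integral is done before the Fourier transform. The sums $\langle c\,\mathcal G\rangle_>$ and $\langle c\,\hat W\rangle_{\lessgtr}$ are defined similarly. We use two weights: $\mathbf P_{2\perp}$, and the vector $\mathbf n=(n_u,n_d,n_s)$ of net quark numbers.

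**Sum rules.** *Under (F) and (I), for $\omega=\omega_0$ and $\bar\omega=\bar\omega_0$, in each channel and for each flavour,*

$$
\boxed{\;\langle P_{2\perp}^j\,\mathcal M_{A,a}\rangle_<=-i\,\frac{\partial\Phi_{A,a}}{\partial b^j},\qquad
\langle P_{2\perp}^j\,\mathcal G_{A,a}\rangle_>=-i\,\frac{\partial\mathcal D_{A,a}}{\partial b^j}.\;} \tag{14}
$$

*In momentum space, for $k\ll\omega_0$, the first relation is*

$$
\langle P_{2\perp}^j\,\mathcal M^{[\Gamma]}\rangle_<=-k^j\,\Phi^{[\Gamma]}(x_B,\mathbf k;\omega_0). \tag{15}
$$

*For the quark numbers one has instead*

$$
\langle\mathbf n\,\mathcal M_{A,a}\rangle_<=(\mathbf n_N-\mathbf v_a)\,\Phi_{A,a},\qquad
\mathbf v_q=\mathbf n_q-\boldsymbol\delta_A,\qquad \mathbf v_{\bar q}=-\mathbf v_q . \tag{16}
$$

*The leakage $\boldsymbol\delta_A$ may depend on $b$ and on the cut, but not on the flavour, the target or $h_1$.*

To derive these relations we fix $A$ and $\mathbf b$, drop the channel index and write $\partial_j=\partial/\partial b^j$. In every event the hadrons other than $h_1$ carry total transverse momentum $\mathbf q_T$ and quark numbers $\mathbf n_N-\mathbf n_1$. Hence, exactly,

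$$
\begin{aligned}
\langle P_{2\perp}^j\hat W\rangle_<+\langle P_{2\perp}^j\hat W\rangle_>&=-i\partial_jW,\\
\langle\mathbf n\,\hat W\rangle_<+\langle\mathbf n\,\hat W\rangle_>&=(\mathbf n_N-\mathbf n_1)W .
\end{aligned} \tag{17}
$$

This fixes only the sum over the two hemispheres. To separate them, we introduce the deviation of the current hemisphere from its parton model value. For the two weights it is

$$
Z_a=\langle P_{2\perp}^j\mathcal G_a\rangle_>+i\partial_j\mathcal D_a
\qquad\text{or}\qquad
Z_a=\langle\mathbf n\,\mathcal G_a\rangle_>-(\mathbf n_a-\mathbf n_1)\mathcal D_a . \tag{18}
$$

Each Cartesian or flavour component is treated separately.

*Constraint from annihilation.* Consider the production of two nearly opposite hadrons, labelled $\xi$ and $\xi'$, by the current $\bar\psi_q\gamma^\mu\psi_{q'}$ with $q\ne q'$. This process serves only in the derivation, and no data on it are needed. Take the invariant mass equal to $\bar\omega_0$, the two hadrons collinear with the $z$-axis, and the cut at zero rapidity in the centre of mass. Both jets then have CS scale and cut parameter equal to $\bar\omega_0$.

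A transverse current with $J_z=\pm1$ creates two partons that both have $S_z=\pm\frac12$. The reflection $z\to-z$ exchanges the two jets and preserves $S_z$ and all transverse momenta. The backward jet is therefore described by the same $\mathcal D_A$ and $\mathcal G_A$ as the forward one, up to a common sign. Each of the four transverse components of the hadronic tensor has the form

$$
T\propto\mathcal D_q(\xi)\,\mathcal D_{\bar q'}(\xi')+\mathcal D_{\bar q'}(\xi)\,\mathcal D_q(\xi'), \tag{19}
$$

with a $b$-independent coefficient.

By (F), detecting a third hadron replaces $\mathcal D$ by $\mathcal G$ in the hemisphere where that hadron lies. The weighted sum over the third hadron must equal $-i\partial_jT$ for transverse momentum, and $(\mathbf n_q+\mathbf n_{\bar q'}-\mathbf n_1-\mathbf n_1')T$ for quark numbers. Inserting Eq. (18), the parton model terms cancel in both cases and leave

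$$
Z_q(\xi)\mathcal D_{\bar q'}(\xi')+Z_{\bar q'}(\xi)\mathcal D_q(\xi')+\mathcal D_q(\xi)Z_{\bar q'}(\xi')+\mathcal D_{\bar q'}(\xi)Z_q(\xi')=0 \tag{20}
$$

for all $\xi$ and $\xi'$.

*Solution of the constraint.* By (I) there are functionals $\mathcal L_a$, each a finite combination of values at fixed settings $\xi$, such that $\mathcal L_a\mathcal D_{a'}=\delta_{aa'}$. The scale dependence of all the $\mathcal D_a$ is one common factor, so applying $\mathcal L_a$ does not enhance the power corrections.

Acting with $\mathcal L_{\bar q'}$ on the variable $\xi'$ in Eq. (20) gives

$$
Z_q+(\mathcal L_{\bar q'}Z_{\bar q'})\,\mathcal D_q+(\mathcal L_{\bar q'}Z_q)\,\mathcal D_{\bar q'}=0 .
$$

Acting with $\mathcal L_{\bar q'}$ once more gives $\mathcal L_{\bar q'}Z_q=0$. Thus $Z_q=r_q\mathcal D_q$ with $r_q=-\mathcal L_{\bar q'}Z_{\bar q'}$. Exchanging the roles of the two partons gives $Z_{\bar q'}=r_{\bar q'}\mathcal D_{\bar q'}$, and so $r_q=-r_{\bar q'}$ whenever $q\neq q'$.

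With three flavours, $r_u=-r_{\bar s}=r_d$, and similarly for the other pairs. There is therefore a single $r$, independent of flavour and of $\xi$, such that

$$
Z_q=r\,\mathcal D_q,\qquad Z_{\bar q}=-r\,\mathcal D_{\bar q}. \tag{21}
$$

*Charge conjugation.* Let $\bar\xi$ denote the antiparticle at the same $z_1$, so that $\mathcal D_{\bar q}(\bar\xi)=\mathcal D_q(\xi)$. Transverse momentum is even under charge conjugation, hence $Z_{\bar q}(\bar\xi)=Z_q(\xi)$. Equation (21) then forces $r=-r=0$, which is the second relation in Eq. (14).

Quark numbers are odd under charge conjugation, and no condition arises. In that case we set $r=-\boldsymbol\delta$, which gives $\langle\mathbf n\,\mathcal G_a\rangle_>=(\mathbf v_a-\mathbf n_1)\mathcal D_a$.

*Return to leptoproduction.* Inserting these results and Eqs. (8)–(10) into Eq. (17), we obtain

$$
\sum_a\mathcal H_a\Big[\langle P_{2\perp}^j\mathcal M_a\rangle_<+i\partial_j\Phi_a\Big]\mathcal D_a(\xi)=0,
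$$

$$
\sum_a\mathcal H_a\Big[\langle\mathbf n\,\mathcal M_a\rangle_<-(\mathbf n_N-\mathbf v_a)\Phi_a\Big]\mathcal D_a(\xi)=0 .
$$

The brackets do not depend on $\xi$, so each vanishes by (I). This proves Eqs. (14)–(16). No expansion in $\alpha_s$ or in $b$ has been made.

**One-loop check.** The identification $\omega=\omega_0$ allows no additional factor, and this can be tested on a quark target. Take $h_2$ to be the emitted gluon. For $\mathbf k\ne0$,

$$
\hat u_1=\frac{\alpha_sC_F}{2\pi^2k^2}\,\frac{1+x^2}{1-x}\,\delta(1-x-\zeta_2)\,\delta^2(\mathbf P_{2\perp}+\mathbf k).
$$

The cut is $1-x>xk/\omega_0$. For $k\ll\omega_0$ it turns the splitting factor into

$$
\frac{1+x^2}{(1-x)_+}+\delta(1-x)\ln\frac{\omega_0^2}{k^2}.
$$

We use $\int_0^\infty J_1(t)\,dt=1$ and $\int_0^\infty J_1(t)\ln t\,dt=\ln b_0$, where $b_0=2e^{-\gamma_E}$. The radial component of the left side of Eq. (14) becomes

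$$
i\,\frac{\alpha_sC_F}{\pi b}\left[\frac{1+x^2}{(1-x)_+}+\delta(1-x)\ln\frac{\omega_0^2b^2}{b_0^2}\right].
$$

The $b$-dependent part of the one-loop TMD distribution is [18]

$$
f_1=-\frac{\alpha_sC_F}{2\pi}\left\{L_b\,\frac{1+x^2}{(1-x)_+}+\delta(1-x)\Big[\tfrac12L_b^2+L_b\ln\frac{\omega^2}{\mu^2}\Big]\right\},\qquad L_b=\ln\frac{\mu^2b^2}{b_0^2}.
$$

The derivative $-i\partial_bf_1$ reproduces the preceding expression precisely when $\omega=\omega_0$.

## 4. DSIDIS cross-section integrated over a central rapidity interval

We now let $\omega$ differ from $\omega_0$. Equation (11) gives $\mathcal M(\omega)=(\omega/\omega_0)^K\mathcal M(\omega_0)$, and the same holds for $\Phi$. Therefore

$$
\langle P_{2\perp}^j\,\mathcal M_{A,a}(\omega)\rangle_<=-i\Big[\partial_j+\ln\frac{\omega_0}{\omega}\,\partial_jK\Big]\Phi_{A,a}(\omega). \tag{22}
$$

The cut is thus essential. If it is removed at fixed $\omega$, the parton model sum rule diverges logarithmically as $\zeta_2\to0$, with coefficient $\partial_jK$.

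Subtract Eq. (22) for two cuts a distance $\delta\eta$ apart, and insert the result in Eq. (9). The transverse momentum in the interval between them is

$$
\langle P_{2\perp}^j\,\hat W_A\rangle_{\delta\eta}=-i\,\delta\eta\;\partial_jK(b)\;W_A . \tag{23}
$$

For an unpolarized beam and target we contract with $\hat b_j$ and average over the direction of $\mathbf b$. Since $\mathbf q_T$ is opposite to $\mathbf P_{1\perp}$, the angular average of $e^{i\mathbf b\cdot\mathbf q_T}\,\hat{\mathbf b}\cdot\mathbf P_{2\perp}$ is $-iJ_1(bq_T)P_{2\perp}\cos\Delta\phi$, with $\Delta\phi=\phi_1-\phi_2$. We obtain

$$
\boxed{\;\frac{dK}{db}=\frac1{\delta\eta}\;
\frac{\Big\langle J_1(bP_{1\perp}/z_1)\displaystyle\sum_{h_2\in\delta\eta}P_{2\perp}\cos\Delta\phi\Big\rangle_{\rm ev}}
{\big\langle J_0(bP_{1\perp}/z_1)\big\rangle_{\rm ev}}\;,} \tag{24}
$$

where the averages run over events containing $h_1$.

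All distribution and fragmentation functions have cancelled. The ratio is independent of $Q$, $x_B$, $z_1$, the target, the species of $h_1$ and the position of the interval. Each of these independences is a test of (F). One integration, starting from a small $b$ where $K$ is perturbative, gives $K(b)$.

The reading of $K$ as soft emission per unit rapidity is familiar [19], and soft functions with energy flow insertions at fixed $b$ have recently been studied [20]. Existing determinations of $K$ from cross-sections compare different values of $Q$ [21], whereas Eq. (24) needs only one.

Equation (23) can be verified to all orders when soft emission is Poissonian, as in an abelian theory without fermion loops. With emission density $\rho(k)\,d^2\mathbf k\,d\eta$ one has $K=\int d^2\mathbf k\,\rho\,e^{i\mathbf b\cdot\mathbf k}+\text{const}$. The weighted cross-section is $W\,\delta\eta\int d^2\mathbf k\,\rho\,k^je^{i\mathbf b\cdot\mathbf k}$, in agreement with Eq. (23). The lowest order QCD density $\rho=\alpha_sC_F/(\pi^2k^2)$ gives the known slope $dK/db=-2\alpha_sC_F/(\pi b)$.

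## 5. Unintegrated cross-section: extraction of the 16 fracture functions

Set $\eta_0=0$, so that $\omega=\bar\omega=Q$, and fix a channel and a direction $\hat{\mathbf b}$. Choose six target settings $\tau$ (target, $x_B$, polarization) and six settings $\xi$. Equation (8) becomes a product of $6\times6$ matrices,

$$
W=F\,\mathcal D,\qquad F_{\tau a}=\mathcal H_a\Phi_a(\tau),\qquad \mathcal D_{a\xi}=\mathcal D_a(\xi). \tag{25}
$$

We require two conditions in each channel, both of which can be checked on the data:

- (a) $W$ is invertible on the interval of $b$ under study. This implies (I).
- (b) At one point $b_*$ of the interval, the components of $2\boldsymbol\delta$ are not all integers.

For orientation, the Field–Feynman model [13] has $\boldsymbol\delta=(0.4,0.4,0.2)$. In the chiral-even channels the interval should also reach the perturbative range $1/Q\ll b\ll1/m_N$.

**Inversion.** *Under (F), (a) and (b), the SIDIS and DSIDIS cross-sections at one $Q$ determine, on that interval and for each flavour, all $\mathcal M_{A,a}$, $\Phi_{A,a}$ and $\mathcal D_{A,a}$. The only freedom left is one real constant per quark flavour, common to all chiral-odd functions of that flavour.*

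*Dependence on $b$.* By Eqs. (9) and (14), the measured recoil is

$$
V\equiv i\,\hat b_j\langle P_{2\perp}^j\hat W\rangle_<=(\partial_bF)\,\mathcal D . \tag{26}
$$

Subtracting this from $\partial_bW$ isolates the fragmentation side:

$$
B\equiv W^{-1}(\partial_bW-V)=\mathcal D^{-1}\partial_b\mathcal D . \tag{27}
$$

The matrix $B$ is built from data alone. Let $U(b)$ solve $\partial_bU=UB$ with $U(b_*)=1$. Uniqueness for this linear equation gives $\mathcal D(b)=\mathcal D(b_*)U(b)$.

For any target setting and any $h_2$ in the TFR, regard $\hat W$ as a row vector in $\xi$. Equation (9) is then solved by

$$
\boxed{\;\mathcal H_a\,\mathcal M_a(\mathbf b;\zeta_2,\mathbf P_{2\perp})=\Big[\hat W(\mathbf b;\zeta_2,\mathbf P_{2\perp})\,U^{-1}(b)\,\mathcal D^{-1}(b_*)\Big]_a .\;} \tag{28}
$$

The same formula with $W$ in place of $\hat W$ gives $\Phi_a$. Equation (8) then gives $\mathcal D_a$ at every other $\xi$. The recoil alone has thus reduced the unknown fragmentation functions to one constant matrix, $\mathcal D(b_*)$.

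*Flavour.* Let $n_f^N$ be the diagonal matrix of the targets' quark numbers, for $f=u,d,s$. Equation (16) gives three measured matrices at $b_*$,

$$
C_f\equiv W^{-1}\big(n_f^N\,W-\langle n_f\hat W\rangle_<\big)=\mathcal D^{-1}\,\mathrm{diag}\big((\mathbf v_a)_f\big)\,\mathcal D . \tag{29}
$$

The rows of $\mathcal D(b_*)$ are their joint left eigenvectors, and the joint eigenvalues are the vectors $\mathbf v_a$.

Two quark eigenvalues differ by a non-zero integer vector, and so do two antiquark eigenvalues. A quark and an antiquark eigenvalue differ by $\mathbf n_q+\mathbf n_{q'}-2\boldsymbol\delta$, which by (b) is not an integer vector. The six eigenvalues are therefore distinct and split uniquely into two triples.

Subtracting from each triple its mean leaves $\mathbf n_q-\frac13(1,1,1)$ for quarks and the negatives of these vectors for antiquarks. The two sets are different, so every eigenvector receives a unique flavour label. Each row of $\mathcal D(b_*)$ is now known up to a factor.

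*Normalization.* Charge conjugation relates the factors for $q$ and $\bar q$. By Eq. (5), $\mathcal D_R=\mathcal D_L$ is real and independent of the direction of $\mathbf b$. Likewise $\mathcal D_\pm$ equals $\mp e^{\pm i\phi_b}$ times a single real function. All directions and channels therefore share three real chiral-even constants and three real chiral-odd ones.

At small $b$, the expansion of $D_1$ in collinear fragmentation functions and their momentum sum rule give [22]

$$
\sum_{h_1}\int_0^1dz_1\,z_1\,D_{1,q}(z_1,b)=J(b)=1+O(\alpha_s), \tag{30}
$$

up to power corrections, with $J$ calculable in perturbation theory. This fixes the three chiral-even constants and completes the proof.

The remaining freedom cannot be reduced with these data. For any real $\kappa_q\neq0$, the replacement

$$
(\mathcal M_{\pm,a},\Phi_{\pm,a})\to\kappa_q\,(\mathcal M_{\pm,a},\Phi_{\pm,a}),\qquad
(\mathcal D_{\pm,a},\mathcal G_{\pm,a})\to\kappa_q^{-1}\,(\mathcal D_{\pm,a},\mathcal G_{\pm,a}),\qquad a=q,\bar q, \tag{31}
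$$

leaves Eqs. (8)–(11) and the sum rules unchanged. One external number per flavour, for instance a non-zero tensor charge, is needed to fix it.

If one choice of settings does not satisfy (a) for all $b$, different choices can be used on overlapping intervals. The overlaps carry the same constants from one interval to the next.

Finally, each $\mathcal M_A$ is linear in $(1,S_\parallel,S_\perp^1,S_\perp^2)$, which gives 16 components. When the whole range $b\gg1/Q$ is covered, they can be transformed back to $k\ll Q$. Equations (2)–(4) then determine the 16 scalar functions wherever their tensor structures are independent, namely for $\mathbf k\times\mathbf P_{2\perp}\ne0$ and $\mathbf k\cdot\mathbf P_{2\perp}\ne0$. The kernel measured in Eq. (24), together with the perturbative $\mu$-evolution, gives them at every other scale.

## 6. Examples: long range correlation and beam spin asymmetry

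For an unpolarized quark and target, the component of Eq. (15) along $\mathbf k$ is

$$
\big\langle(\mathbf k\cdot\mathbf P_{2\perp})\,\hat u_1\big\rangle_<=-k^2f_1(x_B,k^2;\omega_0). \tag{32}
$$

References [4, 5] noted that a dependence on $\mathbf k\cdot\mathbf P_{2\perp}$ can produce a long range correlation between the CFR and the TFR. Equation (32) shows that this dependence must be present, and fixes its first moment. Equation (24) shows that the resulting $\cos\Delta\phi$ correlation does not decay across the central region.

Next take $\mathbf k$ along the first axis and $j=2$ in Eq. (15), so that the right side vanishes. On the left, only the terms of Eqs. (2)–(4) that are odd in the second component of $\mathbf P_{2\perp}$ survive. Six of the spin components contain one such function each. Two more contain the sum and the difference of the $\hat t_{1T}^{hh}$ and $\hat t_{1T}^{\perp h}$ terms. We obtain eight relations for each flavour and each $k$:

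$$
\Big\langle\frac{(\mathbf k\times\mathbf P_{2\perp})^2}{m_2}\,Y\Big\rangle_<=0,\qquad
Y=\hat u_{1T}^h,\ \hat u_{1L}^{\perp h},\ \hat l_{1T}^h,\ \hat l_1^{\perp h},\ \hat t_1^h,\ \hat t_{1L}^h,\ \hat t_{1T}^{\perp h},\ \frac{\mathbf k\cdot\mathbf P_{2\perp}}{m_2}\hat t_{1T}^{hh}. \tag{33}
$$

The function $\hat l_1^{\perp h}$ generates the beam spin asymmetry. For an unpolarized target $\Phi^{[\gamma^-\gamma_5]}=0$, so Eqs. (9) and (14) give, at each $P_{1\perp}\ll z_1Q$,

$$
\sum_{h_2}\int_{\eta_2<\eta_0}d\zeta_2\,d^2\mathbf P_{2\perp}\;P_{2\perp}\sin\Delta\phi\;\sigma_{LU}=0 . \tag{34}
$$

Momentum conservation alone would give this only after adding the current hemisphere. A non-zero $\sin\Delta\phi$ amplitude for protons, such as that reported in Ref. [6], must therefore be compensated at leading power by an amplitude of opposite sign within the target hemisphere. The compensation may come from other hadrons or from other values of $\zeta_2$ and $P_{2\perp}$.

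These results concern ideal data at large $Q$. They require sums over all hadrons, including neutral ones, and Eq. (29) also requires their flavour content. We have not estimated the power corrections or the statistical conditioning of the $6\times6$ inversion. Equation (24) is the least demanding application, since it needs only $h_1$ and the transverse momentum flow in one central interval. The rapidity range of the EIC makes it the natural place to test it.
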